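\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\pe}{\mathrm{Pe}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short existence proof for a crowded active Brownian system]{A short existence proof for a crowded active Brownian system with size-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burger and Schulz on the existence of weak solutions to a non-local degenerate equation for active Brownian particles with size-exclusion. The equation is approximated by a mean-field exclusion model on a lattice, which is a finite system of ordinary differential equations with a single parameter. The bounds on the density can be read off from this system, and all other estimates follow from one entropy inequality by elementary manipulations. In the limit, convexity yields the regularity of the solution and an algebraic identity determines the degenerate flux. No change of unknown, artificial diffusion, Galerkin scheme or interpolation theorem is needed.
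\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with the equation
\begin{equation}\label{eq:model}
\partial_t f + \pe \dv\big(f(1-\rho)\e(\theta)\big) = D_e \dv\big((1-\rho)\nabla f + f\nabla\rho\big) + \partial_\theta^2 f
\end{equation}
for the density $f(t,x,\theta)$ of self-propelled particles with orientation $\theta\in\T:=\mathbb{R}/2\pi\mathbb{Z}$ and position $x\in\Omega:=\T^2$. Here $\rho=\int_\T f\dd\theta$ is the \emph{angle-independent density}, $\e(\theta)=(\cos\theta,\sin\theta)$, and $\pe\in\mathbb{R}$ and $D_e>0$ are constants. We give a new proof of the main existence theorem of Burger and Schulz \cite[Theorem 1]{BS}.

Bruna, Burger, Esposito and Schulz \cite[\S 2.4]{BBES} obtained \eqref{eq:model} as the formal limit of a lattice exclusion process under a mean-field closure; for a rigorous hydrodynamic limit leading to a related equation, see Erignoux \cite{Erignoux}. If each angle is regarded as a species, then \eqref{eq:model} is a version of the cross-diffusion system of \cite{BDPS} with a continuum of species. An existence proof faces two obstacles. The approximate solutions must respect the constraints $f\geq0$ and $\rho\leq1$, and one must pass to the limit in the flux although $\nabla f$ is not controlled near $\{\rho=1\}$.

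The proof in \cite{BS} follows the boundedness-by-entropy method of \cite{BDPS,Jungel}. The equation is rewritten for the unknown $\log(f/(1-\rho))$, regularised by a heat operator, and solved by a Galerkin scheme in $H^2$. Two interpolation lemmas supply the integrability, and a diagonal argument ties the Galerkin dimension to the regularisation of the equation and of the data. The subsequent regularity theory \cite{AS,Schulz} takes existence from \cite{BS}, and we know of no other proof.

We return instead to the mean-field lattice model, discretise the angle as well, and let the mesh size tend to zero. The closest precedent is the work of Canc\`es, Herda and Massimini \cite{CHM} (see also \cite{CCGJ}), who prove the convergence of an implicit finite volume scheme with fluxes of the same type as ours. They treat a fixed finite number of species, whose densities are therefore bounded, with a drift given by a potential. Neither feature is present here, and we do not use their results. Several other ideas are borrowed. The entropy, and the pairing of strong convergence for $\rho$ with weak convergence for $f$, come from \cite{BDPS,BS}. The observation that angular diffusion gives $f\in L^3$ is due to \cite{BS}. Bounding an entropy production from below by differences of square roots, and exploiting the convexity of the result, is customary for interacting particle systems \cite[Appendix 1]{KL}. All of these steps are proved below; beyond basic real and functional analysis, we quote only the Cauchy--Lipschitz Theorem and the Aubin--Lions Lemma.

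The theorem is stated in \S\ref{sec:main}, and the lattice system is introduced in \S\ref{sec:setup}. In \S\ref{sec:lattice} we solve this system and estimate its solutions. In \S\ref{sec:proof} we pass to the limit.

\vspace{0.2cm}

\textbf{Notation: } We write $\bxi=(x,\theta)\in\Upsilon:=\Omega\times\T$, $\Omega_T:=(0,T)\times\Omega$ and $\Upsilon_T:=(0,T)\times\Upsilon$. As the domains are tori, all function spaces are periodic. The operators $\nabla=(\partial_1,\partial_2)$ and $\dv$ act on $x$, while $\partial_3=\partial_\theta$ and $\nabla_{\bxi}=(\nabla,\partial_\theta)$. The norm of $L^2(\T)$, taken at fixed $(t,x)$, is denoted by $\Vert\cdot\Vert_\theta$. Constants $C$ never depend on the mesh size. With any density $f$ we associate
\begin{equation*}
\rho:=\int_\T f\dd\theta,\qquad v:=1-\rho,\qquad g:=vf.
\end{equation*}
As in \cite{BS}, we set $Z:=W^{1,6}(\Upsilon)$, $X:=L^6(0,T;Z)$, $Y:=L^2(0,T;H^1(\Omega))$, and
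\begin{equation*}
\begin{aligned}
\mathcal{X}:=\Big\{f\in L^3(\Upsilon_T):\ & f\geq0 \text{ and } \rho\leq1 \text{ a.e.},\quad \partial_tf\in X',\quad \partial_t\rho\in Y',\\
&\partial_\theta\sqrt f\in L^2(\Upsilon_T),\quad \nabla\sqrt v\in L^2(\Omega_T),\quad \sqrt v\,\nabla\sqrt f\in L^2(\Upsilon_T)\Big\}.
\end{aligned}
\end{equation*}

\subsection{Main theorem}\label{sec:main}

We work with the notion of solution of \cite[Definition 1.1]{BS}.

\begin{definition}[Weak solution]\label{def:weak}
A function $f\in\mathcal{X}$ is a \emph{weak solution} of \eqref{eq:model} if
\begin{equation}\label{eq:weak}
\langle\partial_tf,\psi\rangle=-\int_{\Upsilon_T}F\cdot\nabla_{\bxi}\psi\dd\bxi\dd t\qquad\text{for all }\psi\in X,
\end{equation}
where
\begin{equation}\label{eq:flux}
F:=\big(D_e(v\nabla f-f\nabla v)-\pe\,g\,\e(\theta),\ \partial_\theta f\big).
\end{equation}
\end{definition}

\begin{rem}[Weighted gradients]\label{rem:weighted}
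The function $f$ need not have a weak gradient in $x$: when $\rho\equiv1$, equation \eqref{eq:model} is the heat equation in $\theta$, with $x$ as a parameter. As usual for such systems, the weighted gradients are understood through the product rule,
\begin{equation*}
\sqrt v\,\nabla\sqrt f:=\nabla\sqrt g-\sqrt f\,\nabla\sqrt v,\qquad
v\nabla f:=2\sqrt g\,\big(\sqrt v\,\nabla\sqrt f\big)=\nabla g-f\nabla v.
\end{equation*}
Since $\Vert\sqrt f\Vert_\theta\leq1$, the condition $\nabla\sqrt v\in L^2(\Omega_T)$ implies $\sqrt f\,\nabla\sqrt v\in L^2(\Upsilon_T)$. The last condition in the definition of $\mathcal{X}$ therefore amounts to $\nabla\sqrt g\in L^2(\Upsilon_T)$.
\end{rem}

\begin{thm}[Existence of weak solution]\label{thm:main}
Let $T>0$, $\pe\in\mathbb{R}$ and $D_e>0$. Let $f_0\geq0$ be measurable, with $\int_\T f_0\dd\theta\leq1$ a.e.~in $\Omega$ and $f_0\log f_0\in L^1(\Upsilon)$. Then \eqref{eq:model} has a weak solution $f\in\mathcal{X}\cap C([0,T];Z')$ such that
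\begin{equation*}
\Vert f(t,\cdot)-f_0\Vert_{Z'}\leq Ct^{1/3}\qquad\text{for all }t\in[0,T].
\end{equation*}
\end{thm}

This contains \cite[Theorem 1]{BS}, where $f_0\in L^p(\Upsilon)$ for some $p>1$ and no rate is stated at $t=0$. It is already remarked in \cite{BS} that finite entropy is the relevant hypothesis. We do not revisit the separate results of that paper on uniqueness and stationary states.

\subsection{Strategy and set-up}\label{sec:setup}

\subsubsection{Strategy}

On the lattice, particles jump at a rate proportional to $f$ at the site of departure and to $v$ at the site of arrival. An empty site loses nothing and a full site receives nothing, so both constraints are preserved. The entropy inequality controls the difference between the square roots of the forward and backward rates, and this quantity controls everything else. To identify the limiting flux, we multiply it by $v^2$, after which every product has a strongly convergent factor. On the set $\{v=0\}$, where this gives no information, the flux tends to zero together with the rates.

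\subsubsection{Set-up for the lattice}

Let $h$ run through the numbers $2\pi\cdot2^{-n}$, $n\in\mathbb{N}$, for which $h<1$ and $h|\pe|\leq D_e$. Divide $\Upsilon$ into a grid of cubes of side $h$. Let $S_h$ be the finite-dimensional space of functions which are constant on each cube, and let $P_h:L^1(\Upsilon)\to S_h$ be the operator of averaging over the cubes. With $\n_1,\n_2,\n_3$ the coordinate vectors, define
\begin{equation*}
\tau_i\phi:=\phi(\cdot+h\n_i),\qquad \delta_i\phi:=\frac{\tau_i\phi-\phi}{h},\qquad M_i\phi:=\int_0^1\phi(\cdot+sh\n_i)\dd s.
\end{equation*}
Then $\delta_i=\partial_iM_i=M_i\partial_i$, and in particular $\Vert\delta_i\phi\Vert_{L^2}\leq\Vert\partial_i\phi\Vert_{L^2}$.

For $f\in S_h$, the forward and backward rates are
\begin{equation*}
A_i:=f\,\tau_iv,\quad B_i:=v\,\tau_if\quad(i=1,2),\qquad\quad A_3:=f,\quad B_3:=\tau_3f.
\end{equation*}
Put $(D_1,D_2,D_3):=(D_e,D_e,1)$ and $(b_1,b_2,b_3):=(\pe\,P_h\e,0)$. The lattice system is
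\begin{equation}\label{eq:lattice}
\partial_tf=\sum_{i=1}^3\frac{F_i-\tau_i^{-1}F_i}{h},\qquad F_i:=D_iJ_i-b_iA_i,\qquad J_i:=\frac{B_i-A_i}{h},
\end{equation}
with initial data
\begin{equation*}
f_0^h:=(1-h)P_hf_0+\frac{h}{4\pi}.
\end{equation*}
Note that $f_0^h>0$, that $\int_\T f_0^h\dd\theta\leq1-h/2$, and that $f_0^h\to f_0$ in $L^1(\Upsilon)$ as $h\to0$. By translation invariance of the integral, \eqref{eq:lattice} implies
\begin{equation}\label{eq:lattice weak}
\int_\Upsilon\partial_tf\,\psi\dd\bxi=-\sum_{i=1}^3\int_\Upsilon F_i\,\delta_i\psi\dd\bxi\qquad\text{for all }\psi\in L^1(\Upsilon).
\end{equation}
Finally, when $f,v\geq0$, we define
\begin{equation}\label{eq:W}
W_i:=\frac{\sqrt{B_i}-\sqrt{A_i}}{h},\qquad\text{so that}\qquad J_i=\big(\sqrt{A_i}+\sqrt{B_i}\big)W_i.
\end{equation}
In the angular direction, these are simply $W_3=\delta_3\sqrt f$ and $J_3=\delta_3f$.

\section{Lattice Approximation}\label{sec:lattice}

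This section is devoted to the following result. The mesh size is fixed throughout, and is omitted from the notation.

\begin{prop}[Existence and uniform estimates for the lattice system]\label{prop:lattice}
The system \eqref{eq:lattice} has a solution $f\in C^1([0,T];S_h)$ with $f(0)=f_0^h$, $f>0$ and $v>0$. For $i\in\{1,2,3\}$ and $j\in\{1,2\}$, it satisfies
\begin{align}
\Vert W_i\Vert_{L^2(\Upsilon_T)}+\Vert\delta_j\sqrt v\Vert_{L^2(\Omega_T)}+\Vert\delta_j\sqrt g\Vert_{L^2(\Upsilon_T)}&\leq C,\label{eq:est roots}\\
\Vert f\Vert_{L^3(\Upsilon_T)}+\Vert J_i\Vert_{L^{3/2}(\Upsilon_T)}+\Vert\delta_jg\Vert_{L^{3/2}(\Upsilon_T)}&\leq C,\label{eq:est flux}\\
\Vert\partial_t\rho\Vert_{Y'}&\leq C.\label{eq:est time}
\end{align}
\end{prop}

\begin{proof}
\noindent 1. \textit{Existence and positivity}: The right-hand side of \eqref{eq:lattice} is a polynomial vector field on $S_h$. The Cauchy--Lipschitz Theorem gives a maximal solution in the bounded open set $\{f\in S_h: f>0,\ v>0\}$, which contains $f_0^h$. With $r_i:=D_i+hb_i\in[0,2D_i]$, we have $hF_i=D_iB_i-r_iA_i$, and the system reads
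\begin{equation*}
h^2\partial_tf=\sum_{i=1}^3\Big(\underbrace{D_iB_i+\tau_i^{-1}(r_iA_i)}_{\text{gain}}-\underbrace{\big(r_iA_i+D_i\tau_i^{-1}B_i\big)}_{\text{loss}}\Big).
\end{equation*}
Gains and losses are non-negative, and each loss is at most $3D_if$. For $i=1,2$, the integral of the gain in $\theta$ is at most $3D_iv$, because $B_i=v\,\tau_if$ and $\tau_i^{-1}A_i=v\,\tau_i^{-1}f$. The summand $i=3$ has zero integral in $\theta$. Hence, with $K:=3h^{-2}\sum_iD_i$,
\begin{equation*}
\partial_tf\geq-Kf,\qquad\partial_tv\geq-Kv.
\end{equation*}
Thus $f(t)\geq e^{-Kt}f(0)$ and $v(t)\geq e^{-Kt}v(0)$. On bounded time intervals the solution stays in a compact subset of the open set above, so it is global.

\smallskip

\noindent 2. \textit{Entropy dissipation}: Let $E[f]:=\int_\Upsilon f\log f\dd\bxi+\int_\Omega v\log v\dd x$. We take $\psi=\log(f/v)$ in \eqref{eq:lattice weak}. As $h\delta_i\psi=\log(B_i/A_i)$ in all three directions, we get
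\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}E[f]=\sum_{i=1}^3\int_\Upsilon\frac1{h^2}\Big(r_iA_i\log\frac{B_i}{A_i}+D_iB_i\log\frac{A_i}{B_i}\Big)\dd\bxi.
\end{equation*}
Applying $\log s\leq2(\sqrt s-1)$ to both logarithms, we bound the integrand by
\begin{equation*}
\frac2h\big(r_i\sqrt{A_i}-D_i\sqrt{B_i}\big)W_i=-2D_iW_i^2+2b_i\sqrt{A_i}\,W_i\leq-D_iW_i^2+\frac{b_i^2}{D_i}A_i.
\end{equation*}
Since $A_i\leq f$ and $\int_\Upsilon f\dd\bxi\leq|\Omega|$, it follows that
\begin{equation*}
\sum_{i=1}^3D_i\Vert W_i\Vert^2_{L^2(\Upsilon_T)}\leq E[f_0^h]-E[f(T)]+\pe^2D_e^{-1}|\Omega|T.
\end{equation*}
The function $s\log s$ is bounded below, so $E[f(T)]\geq-C$. It is also convex, and non-positive on $[0,1]$, so Jensen's inequality gives $E[f_0^h]\leq(1-h)\int_\Upsilon f_0\log f_0\dd\bxi\leq C$. This proves the bound on $W_i$.

\smallskip

\noindent 3. \textit{Estimates on $\sqrt v$ and $\sqrt g$}: Fix $(t,x)$ and $j\in\{1,2\}$, and write $\sqrt v=\sin\alpha$ and $\sqrt{\tau_jv}=\sin\beta$ with $\alpha,\beta\in[0,\pi/2]$. Then $\Vert\sqrt{B_j}\Vert_\theta=\sin\alpha\cos\beta$ and $\Vert\sqrt{A_j}\Vert_\theta=\cos\alpha\sin\beta$. The reverse triangle inequality and the subadditivity of $|\sin|$ give
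\begin{equation*}
h\Vert W_j\Vert_\theta\geq|\sin(\alpha-\beta)|\geq|\sin\alpha-\sin\beta|=h|\delta_j\sqrt v|.
\end{equation*}
The identity $\delta_j\sqrt g=W_j+(\sqrt f+\tau_j\sqrt f)\,\delta_j\sqrt v$ then yields $\Vert\delta_j\sqrt g\Vert_\theta\leq3\Vert W_j\Vert_\theta$, and \eqref{eq:est roots} is proved.

\smallskip

\noindent 4. \textit{Integrability and time derivative}: Since $A_i\leq f$ and $B_i\leq\tau_if$, the Cauchy--Schwarz inequality in \eqref{eq:W} gives
\begin{equation}\label{eq:J L1}
\int_\T|J_i|\dd\theta\leq2\Vert W_i\Vert_\theta.
\end{equation}
For $i=3$, the left-hand side is the total variation of the step function $f(t,x,\cdot)$, whose minimum is at most $1$. Therefore
\begin{equation*}
\int_\T f^3\dd\theta\leq\rho\,\max_\theta f^2\leq\big(1+2\Vert W_3\Vert_\theta\big)^2,
\end{equation*}
and integration over $\Omega_T$ bounds $f$ in $L^3(\Upsilon_T)$. Each of $J_i=(\sqrt{A_i}+\sqrt{B_i})W_i$ and $\delta_jg=(\sqrt g+\tau_j\sqrt g)\,\delta_j\sqrt g$ is now the product of a factor bounded in $L^6$ and a factor bounded in $L^2$. This proves \eqref{eq:est flux}.

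By \eqref{eq:J L1} we also have $\int_\T|F_j|\dd\theta\leq2D_e\Vert W_j\Vert_\theta+|\pe|$, which is bounded in $L^2(\Omega_T)$. Testing \eqref{eq:lattice weak} with $\psi\in Y$, for which $\delta_3\psi=0$, we obtain \eqref{eq:est time}.
\end{proof}

\section{Proof of the Existence Theorem}\label{sec:proof}

From now on, the lattice quantities carry a superscript $h$, and letters without a superscript refer to the limit $h\to0$. Subsequences are not relabelled.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent 1. \textit{Compactness}: As $|\delta_jv^h|\leq2|\delta_j\sqrt{v^h}|$ and $\partial_jM_j=\delta_j$, the estimate \eqref{eq:est roots} shows that $\tilde v^h:=M_1M_2v^h$ is bounded in $Y$. Since $\tilde v^h$ is an average of translates of $v^h$, the estimate \eqref{eq:est time} shows that $\partial_t\tilde v^h$ is bounded in $Y'$. By the Aubin--Lions Lemma \cite[Corollary 4]{Simon}, a sequence with these two properties is relatively compact in $L^2(\Omega_T)$. Moreover, $|M_j\phi-\phi|\leq h|\delta_j\phi|$ for $\phi\in S_h$, so that $\Vert\tilde v^h-v^h\Vert_{L^2(\Omega_T)}\leq Ch$. Using also \eqref{eq:est flux}, we find a subsequence along which
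\begin{equation*}
v^h\to v\ \text{ in }L^2(\Omega_T),\qquad f^h\rightharpoonup f\ \text{ in }L^3(\Upsilon_T),\qquad J_i^h\rightharpoonup J_i\ \text{ in }L^{3/2}(\Upsilon_T).
\end{equation*}
The limits satisfy $f\geq0$, $v=1-\int_\T f\dd\theta\geq0$ and $\partial_t\rho\in Y'$. Since $0<v^h<1$, the first convergence holds in $L^q$ for every $q<\infty$. The translates $\tau_jv^h$ and $\tau_jf^h$ converge to $v$ and $f$ in the same senses as $v^h$ and $f^h$. Consequently,
\begin{equation}\label{eq:rates converge}
g^h,\ A_j^h,\ B_j^h\rightharpoonup vf=g\quad\text{in }L^3(\Upsilon_T)\qquad(j=1,2).
\end{equation}

\smallskip

\noindent 2. \textit{Regularity of the limit}: Let either $\phi=f$ and $i=3$, or $\phi\in\{v,g\}$ and $i\in\{1,2\}$. In each case $\phi^h\rightharpoonup\phi$ in $L^3(\Upsilon_T)$, and $\delta_i\sqrt{\phi^h}$ is bounded in $L^2(\Upsilon_T)$ by \eqref{eq:est roots}. Fix one of the mesh sizes, say $k$. It is an integer multiple of every $h\leq k$, so the triangle inequality gives
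\begin{equation*}
\int_{\Upsilon_T}\Big(\sqrt{\phi^h(t,\bxi+k\n_i)}-\sqrt{\phi^h(t,\bxi)}\Big)^2\dd\bxi\dd t\leq Ck^2.
\end{equation*}
The function $(\sqrt r-\sqrt s)^2=r+s-2\sqrt{rs}$ is non-negative, continuous and convex on $[0,\infty)^2$. The left-hand side is therefore weakly lower semicontinuous in $\phi^h$, and $\phi$ satisfies the same inequality. Dividing by $k^2$ and letting $k\to0$, we obtain $\partial_i\sqrt\phi\in L^2(\Upsilon_T)$. That is,
\begin{equation}\label{eq:limit regularity}
\partial_\theta\sqrt f,\quad\nabla\sqrt v,\quad\nabla\sqrt g\ \in L^2(\Upsilon_T).
\end{equation}
In particular, $\nabla v=2\sqrt v\,\nabla\sqrt v\in L^2$ and $\nabla g=2\sqrt g\,\nabla\sqrt g\in L^{3/2}$, and both vanish a.e.~on the set $N:=\{v=0\}\subset\Upsilon_T$.

\smallskip

\noindent 3. \textit{Identification of the flux}: If $\phi^h\rightharpoonup\phi$ in $L^1$, then $\delta_i\phi^h\to\partial_i\phi$ in distributions, as one sees by moving the difference quotient onto the test function. This gives $J_3=\partial_\theta f$ and, by \eqref{eq:est flux}, $\delta_jg^h\rightharpoonup\partial_jg$ in $L^{3/2}(\Upsilon_T)$ for $j=1,2$. We claim that
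\begin{equation}\label{eq:J limit}
J_j=\partial_jg-2f\partial_jv\quad\text{a.e.~in }\Upsilon_T\qquad(j=1,2).
\end{equation}
On the lattice, we have the identity
\begin{equation*}
v^h(\tau_jv^h)J_j^h=\big((v^h)^2+(\tau_jv^h)^2\big)\delta_jg^h-\delta_j\big((v^h)^2g^h\big),
\end{equation*}
both sides being equal to $h^{-1}\big((v^h)^2\tau_jg^h-(\tau_jv^h)^2g^h\big)$. The factors $J_j^h$, $\delta_jg^h$ and $g^h$ converge weakly in $L^{3/2}$, and their coefficients converge strongly in $L^3$. We may thus pass to the limit in distributions, and the product rule gives
\begin{equation*}
v^2J_j=2v^2\partial_jg-\partial_j(v^2g)=v^2\big(\partial_jg-2f\partial_jv\big).
\end{equation*}
This proves \eqref{eq:J limit} outside $N$. On $N$, the right-hand side of \eqref{eq:J limit} vanishes by Step 2. So does the left-hand side, because \eqref{eq:W}, \eqref{eq:est roots} and \eqref{eq:rates converge} imply
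\begin{equation*}
\Big(\int_N|J_j^h|\dd\bxi\dd t\Big)^2\leq C\int_N\big(A_j^h+B_j^h\big)\dd\bxi\dd t\ \longrightarrow\ 2C\int_Ng\dd\bxi\dd t=0.
\end{equation*}
The claim follows. By Remark \ref{rem:weighted}, it says that $(J_1,J_2)=v\nabla f-f\nabla v$. Since $P_h\e\to\e$ uniformly, we conclude from \eqref{eq:rates converge} that $(F_1^h,F_2^h,F_3^h)$ converges weakly in $L^{3/2}(\Upsilon_T)$ to the field $F$ of \eqref{eq:flux}.

\smallskip

\noindent 4. \textit{Weak formulation and initial data}: Let $\psi\in C^\infty([0,T]\times\Upsilon)$ vanish at $t=T$. We integrate \eqref{eq:lattice weak} over $(0,T)$, integrate by parts in time, and let $h\to0$. As $\delta_i\psi\to\partial_i\psi$ uniformly and $f_0^h\to f_0$ in $L^1(\Upsilon)$, we get
\begin{equation*}
\int_{\Upsilon_T}f\,\partial_t\psi\dd\bxi\dd t+\int_\Upsilon f_0\,\psi(0,\cdot)\dd\bxi=\int_{\Upsilon_T}F\cdot\nabla_{\bxi}\psi\dd\bxi\dd t.
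\end{equation*}
Here $\nabla_{\bxi}\cdot F\in L^{3/2}(0,T;Z')\subset X'$, and $f_0\in Z'$ because $Z$ embeds in $L^\infty(\Upsilon)$. Smooth functions are dense in $Z$, so after modifying $f$ on a null set of times we have
\begin{equation*}
f(t,\cdot)=f_0+\int_0^t\nabla_{\bxi}\cdot F(s,\cdot)\dd s\quad\text{in }Z',\qquad\text{for all }t\in[0,T].
\end{equation*}
Hence $f\in C([0,T];Z')$ and $\partial_tf=\nabla_{\bxi}\cdot F$ in $X'$, which is \eqref{eq:weak}. Together with Step 1, \eqref{eq:limit regularity} and Remark \ref{rem:weighted}, this shows that $f\in\mathcal{X}$. Finally, H\"older's inequality gives $\Vert f(t,\cdot)-f_0\Vert_{Z'}\leq Ct^{1/3}\Vert F\Vert_{L^{3/2}(\Upsilon_T)}$.
\end{proof}

\end{document}
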